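\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sol}{\mathcal S}
\newcommand{\bL}{\mathbf L}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\esupp}{esupp}
\DeclareMathOperator{\dist}{dist}

\title[Optimal stability of a linearized IBVP]{Optimal stability of a linearized inverse boundary value problem for a nonlinear Schr\"odinger equation on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study how stably the coefficient of a cubic term in a nonlinear Schr\"odinger equation is determined by the linearized Dirichlet-to-Neumann map at wavenumber $k$. We prove a single logarithmic estimate on every compact connected Riemannian manifold with boundary of dimension at least three. On transversally anisotropic manifolds, with arbitrary transversal factor, we bound a coefficient in $H^s$ by a Lipschitz term and the remainder $(k+|\log\epsilon|)^{-s}$, where $\epsilon$ is the size of the data. We show that this remainder is optimal, and that on a general manifold the stability need not increase with $k$.
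\end{abstract}
\maketitle

\section{Introduction}
This article concerns the inverse boundary value problem for the equation
\begin{equation}\label{main}
\Delta_g u+k^2u-cu^3=0\quad\text{in }M.
\end{equation}
Here $(M,g)$ is a known smooth compact connected Riemannian manifold of dimension $n\ge3$ with nonempty smooth boundary, and $k^2$ is not a Dirichlet eigenvalue of $-\Delta_g$. The coefficient $c$ is to be found from the Dirichlet-to-Neumann (DtN) map.

For the linear equation $\Delta_gu+k^2u-cu=0$ in a Euclidean domain, uniqueness is due to Sylvester and Uhlmann \cite{SU}. The stability is logarithmic \cite{Al} and no better \cite{Ma}. Many results on manifolds assume that $M$ is, up to a conformal factor, \emph{transversally anisotropic}: $M\Subset\R\times M_0$ and $g=e\oplus g_0$, with $M_0$ compact. Under further conditions on $M_0$, uniqueness was proved in \cite{DKSU,DKLS} and double logarithmic stability in \cite{CS}. Uniqueness in the smooth anisotropic Calder\'on problem has recently been announced in \cite{OA}. Busch, Liimatainen and Uhlmann \cite{BLU} proved that products of pairs of solutions are dense on analytic manifolds. They point out that the method of \cite{OA} does not appear to give such a density result for smooth metrics.

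Following the work \cite{KLU} on hyperbolic equations, the nonlinearity was used in \cite{FO,LLLS} to recover $c$ in \eqref{main}, for $k=0$, on transversally anisotropic manifolds. Krupchyk, Ma, Sahoo, Salo and St-Amant \cite{KMSSS} obtained uniqueness without a product structure. They assume a condition on intersecting geodesics, and they take $k$ outside an exceptional set and above a threshold that depends on the difference of the coefficients.

In Euclidean domains the stability improves as $k$ grows \cite{INUW,ILX,LSX}; the limits of this effect are studied in \cite{KUW,KSZ}. The result closest to ours is due to Lu and Zhai \cite{LZ}. Let $\epsilon$ be the norm of the linearized DtN map and $E=-\log\epsilon$. For transversally anisotropic $M$ with $M_0$ simple, and $c$ bounded in $H^1$, their estimate is
\begin{equation}\label{LZ}
\begin{split}
\|c\|_{L^2}^2\lesssim{}& k^{12+\frac{3n}4}(\log k)\epsilon^2+E^{12+\frac{3n}4}(\log E)\epsilon\\
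&+\frac{\log E}{(E^2+k^2)^{1/4}}+\frac1{(\log E)^2+(\log k)^2}.
\end{split}
\end{equation}
For $c$ bounded in $H^s$, $s>0$, we prove the following.
\begin{itemize}
\item On \emph{every} manifold, $\|c\|_{L^2}\lesssim E^{-s}$ as soon as $E\ge Ck$.
\item On every transversally anisotropic manifold,
\[
\|c\|_{L^2}\lesssim k^{(3n+23)/4}\epsilon+(k+E)^{-s}.
\]
\item The remainder $(k+E)^{-s}$ is optimal, and no estimate of the second kind holds on all manifolds.
\end{itemize}
To our knowledge, even the uniqueness contained in the first statement is new for general smooth metrics.

The main step is to show that, when the data are small, a certain solution operator is local up to an error of H\"older size. This is a continuation problem on $M\times M$ for solutions in each variable separately, and it is related to cross theorems for separately harmonic functions \cite{Ze}. The closest argument is in \cite{OA}, where a mixed Green kernel is continued towards the diagonal to produce functionals on local harmonic functions. We use no result of \cite{OA}. We need a version that allows errors in the data and is uniform in $k$, and we prove it by Carleman estimates and the bumping method of several complex variables \cite{AG}. Locality then lets us use complex geometrical optics (CGO) solutions that exist only in a small ball.

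We use the same two linearizations as \cite{LZ}. Let $v_j$ solve $(\Delta_g+k^2)v_j=0$ in $M$ with $v_j|_{\partial M}=f_j\in C^2(\partial M)$.

\noindent\textbf{Multilinearization.} Three derivatives of \eqref{main} with respect to the Dirichlet data, taken at zero, lead to
\begin{equation}\label{w}
(\Delta_g+k^2)w=6cv_1v_2v_3,\qquad w|_{\partial M}=0.
\end{equation}
For $c\in L^2(M)$ we have $w\in H^2(M)$. We set $D_0^3\Lambda_c(f_1,f_2,f_3)=\partial_\nu w$ and
\begin{equation}\label{eps}
\epsilon=\sup_{\|f_j\|_{C^2(\partial M)}\le1}\|D_0^3\Lambda_c(f_1,f_2,f_3)\|_{L^{4/3}(\partial M)}.
\end{equation}

\noindent\textbf{Linearization with respect to $c$.} The derivative of the DtN map in the coefficient, at zero, is $\Lambda_c'f=\frac16D_0^3\Lambda_c(f,f,f)$.

Both maps are linear in $c$, so the problem is:

\textbf{Estimate $c$ by the norm of $D_0^3\Lambda_c$ or of $\Lambda_c'$.}

Section \ref{CGO} constructs the solutions we need. Section \ref{loc} proves the locality estimate. The main theorems are stated and proved in Section \ref{proof}.

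\section{Complex Geometrical Optics solutions}\label{CGO}
Let $L=\Delta_g+k^2$ with $k\ge1$. Constants are independent of $k$, $c$ and the large parameters $\sigma,\tau$. We embed $M$ in its double $N$, extend $g$ smoothly, and extend $c$ by zero. A \emph{domain} is a compact $n$-dimensional submanifold of $N$ with smooth boundary. Fix a domain $X_0\ne N$ containing $M$ in its interior, and a small ball $B(p_\infty,2r_\infty)$ whose closure misses $X_0$. Put
\[
X=N\setminus B(p_\infty,r_\infty),\qquad X_*=N\setminus B(p_\infty,2r_\infty).
\]
The radius $R_0>0$ is fixed and small. In particular $\overline B(p,R_0)$ lies in the interior of $X$ for $p\in X_*$, and in the interior of $X_0$ for $p\in M$.

We write $\|u\|_Y=\|u\|_{L^2(Y)}$, and $\Sol(Y)$ for the space of $L^2$ solutions of $Lu=0$ in the interior of $Y$. By rescaling balls of radius $1/\sigma$, $\sigma\ge k$, interior elliptic estimates hold with the loss of a power of $\sigma$, also in the presence of a weight $e^{\sigma\phi}$. For example,
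\begin{equation}\label{int}
\|u\|_{C^j(Y')}\le Ck^{j+n/2}\|u\|_Y,\qquad u\in\Sol(Y),\quad Y'\Subset Y.
\end{equation}

\subsection{Carleman weights}
A smooth real function $\phi$ is a \emph{weight} if $d\phi\ne0$ and
\[
\tr_\pi\nabla^2\phi>0\quad\text{for every $2$-plane $\pi$ containing }\nabla\phi.
\]
This condition is conformally invariant. Indeed, replacing $g$ by $e^{2\psi}g$ adds $\langle d\psi,d\phi\rangle g-d\psi\otimes d\phi-d\phi\otimes d\psi$ to the Hessian, and this form has trace zero on such planes.

\begin{lemma}\label{carleman}
Let $\phi$ be a weight on a domain $Y$. For $\sigma\ge Ck$ and $u\in H_0^2(Y)$,
\begin{equation}\label{car}
\sigma^{3/2}\|e^{\sigma\phi}u\|_Y+\sigma^{-1/2}\|e^{\sigma\phi}u\|_{H^2}\le C\|e^{\sigma\phi}Lu\|_Y.
\end{equation}
For $f\in L^2(Y)$ there is a solution of $Lr=f$, linear in $f$, such that $\|e^{-\sigma\phi}r\|_Y\le C\|e^{-\sigma\phi}f\|_Y$.
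\end{lemma}
\begin{proof}
Let $\kappa=k/\sigma$. The semiclassical symbol of $-\sigma^{-2}e^{\sigma\phi}Le^{-\sigma\phi}$ is
\[
p_1+ip_2=|\xi|^2-|\nabla\phi|^2-\kappa^2+2i\langle\xi,\nabla\phi\rangle,
\]
and $\{p_1,p_2\}=4\nabla^2\phi(\xi,\xi)+4\nabla^2\phi(\nabla\phi,\nabla\phi)$. The bracket is positive on $\{p_1=p_2=0\}$ for $\kappa=0$, and hence for small $\kappa$. This is H\"ormander's subellipticity condition. The standard proof of \eqref{car} by G{\aa}rding's inequality \cite[Section 3]{LL} is uniform in $\kappa$, and uniform over compact families of weights. The last claim follows by duality.
\end{proof}

Moving the critical points of a Morse function into $B(p_\infty,r_\infty)$ by a diffeomorphism gives a function $t$ with $dt\neq0$ on $X$. Then $e^{\lambda t}$ is a weight on $X$ for large $\lambda$. Taking $\sigma=Ck$, we see that $Lr=f$ is solvable on $X$ with $\|r\|_X\le e^{Ck}\|f\|_X$, and that $\|u\|_{H^2}\le e^{Ck}\|Lu\|_{X_0}$ for $u\in H_0^2(X_0)$. Let $\Pi$ be the orthogonal projection of $L^2(X_0)$ onto $\Sol(X_0)=(LH_0^2(X_0))^\perp$. We obtain an operator
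\begin{equation}\label{R}
\mathcal R:L^2(X_0)\to H_0^2(X_0),\qquad L\mathcal R=1-\Pi,\qquad\|\mathcal R\|\le e^{Ck}.
\end{equation}

We also need, for $p\in X_*$, a weight $\phi_p$ on $X\setminus\{p\}$ with a pole at $p$. As above, there is a positive function $t$ on $X\setminus\{p\}$ with no critical points which equals $d(\cdot,p)$ near $p$. Set
\[
\phi_p=\int_1^te^{\lambda t'}\,\frac{dt'}{t'}.
\]
Then $\tr_\pi\nabla^2\phi_p$ is a positive multiple of $(\lambda-1/t)|\nabla t|^2+\tr_\pi\nabla^2t$. Near $p$ this equals $\lambda+O(t)$, and elsewhere it is positive for large $\lambda$. The function $t$ built for one point serves for all nearby points $p$, after gluing it to $d(\cdot,p)$ with a fixed cutoff. By compactness, all constants are therefore uniform in $p$, and we may assume that $t=d(\cdot,p)$ on $B(p,R_0)$. In particular,
\begin{equation}\label{pole}
|\phi_p-\log d(\cdot,p)|\le C\quad\text{on }X\setminus\{p\}.
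\end{equation}
The next lemma is a quantitative Runge approximation; compare \cite{RS}.

\begin{lemma}\label{runge}
Let $0<R\le R_0$. There is $a=a(R)>0$ with the following property. Let $0<r\le R/2$, $b(r)=\frac12\log\frac{2R}{3r}$, $p\in X_*$ and $\sigma\ge C_{R,r}k$. For $v\in\Sol(B(p,R))$ of norm at most $1$ there is $u_\sigma\in\Sol(X)$ with
\[
\|u_\sigma\|_X\le e^{a\sigma},\qquad\|u_\sigma-v\|_{B(p,r)}\le e^{-b(r)\sigma}.
\]
\end{lemma}
\begin{proof}
Add a constant to $\phi_p$ so that the resulting weight $\phi$ vanishes on $\partial B(p,2R/3)$. Then $\phi\le-2b(r)$ on $B(p,r)$. Take $\chi\in C_c^\infty(B(p,R))$ equal to $1$ on $B(p,2R/3)$. Lemma \ref{carleman} gives a solution of $Lr_1=[L,\chi]v$ on $X\setminus B(p,r/4)$ with $\|e^{-\sigma\phi}r_1\|\le e^{Ck}$. Let $\chi'$ vanish on $B(p,r/2)$ and equal $1$ outside $B(p,3r/4)$. By \eqref{int}, the function $L(\chi v-\chi'r_1)=-[L,\chi']r_1$ has norm at most $e^{Ck-2b(r)\sigma}$. Thus it equals $Lr_2$ with $\|r_2\|_X\le e^{Ck-2b(r)\sigma}$. Take $u_\sigma=\chi v-\chi'r_1-r_2$ and $a=1+\sup\phi$.
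\end{proof}

\subsection{Construction of four CGO solutions}
We call a function $\mathcal K$ a \emph{$\tau$-kernel at $y$} if, with a fixed constant $C$,
\begin{equation}\label{kernel}
|\mathcal K(x)|\le C\tau^n(1+\tau d(x,y))^{-n-1},\qquad\Big|\int\mathcal K\,dV_g\Big|\ge1/C.
\end{equation}
Let $z$ be normal coordinates at $y\in M$. In $\R^3\subset\R^n$, let $e_1,\dots,e_4$ be the unit vectors in the directions $(1,1,1)$, $(1,-1,-1)$, $(-1,1,-1)$, $(-1,-1,1)$. Define
\[
\phi_j(z)=e_j\cdot z+5(e_j\cdot z)^2-2|z|^2.
\]
At $z=0$ the Hessian of $\phi_j$ has trace $6-4>0$ on every plane containing $e_j$, so $\phi_j$ is a weight near $y$. Since $\sum e_j=0$ and $\sum(e_j\cdot z)^2\le\frac43|z|^2$, we have
\begin{equation}\label{peak}
\phi_1+\phi_2+\phi_3+\phi_4\le-\tfrac43|z|^2.
\end{equation}

\begin{proposition}\label{four}
There are $R_1\in(0,R_0)$ and $\omega\in C_c^\infty(\R^n)$ with the following property. For $y\in M$, $\tau\ge Ck$ and $\eta\in\supp\omega$ there are $v_j\in\Sol(B(y,R_1))$, $1\le j\le4$, such that
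\begin{equation}\label{vj}
|v_j|+\tau^{-1}|\nabla v_j|\le Ce^{\tau\phi_j}.
\end{equation}
If $\chi(z)$ is a fixed cutoff supported in $\{|z|<R_1/4\}$ and equal to $1$ on $\{|z|\le R_1/8\}$, then
\[
\mathcal K_y=\tau^n\chi\int\omega(\eta)\,v_1v_2v_3v_4\,d\eta
\]
is a $\tau$-kernel at $y$. All constants are uniform in $y$.
\end{proposition}
\begin{proof}
Consider the map $(\xi_1,\dots,\xi_4)\mapsto\sum\xi_j$ on the product of the unit spheres of $e_j^\perp$. It vanishes at
\[
\xi_1=-\xi_2=(0,1,-1)/\sqrt2,\qquad\xi_3=-\xi_4=(0,1,1)/\sqrt2.
\]
At this point the tangent spaces of the first two spheres span $\xi_1^\perp$, and those of the last two span $\xi_3^\perp$. So the map is a submersion there. For small $\eta$ and small $\kappa=k/\tau$ we can therefore choose $\xi_j\perp e_j$, smooth in $(\eta,\kappa)$, with $|\xi_j|^2=1+\kappa^2$ and $\sum\xi_j=\eta$.

Solve $\langle d\Theta_j,d\Theta_j\rangle_g=-\kappa^2$ in formal power series at $z=0$, with the noncharacteristic data
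\[
\Theta_j|_{e_j^\perp}=i\xi_j\cdot z-\tfrac52|z|^2,\qquad\partial_{e_j}\Theta_j(0)=1.
\]
Differentiating the equation shows that the Hessian of $\Theta_j$ at $0$ annihilates $e_j+i\xi_j$. Hence
\[
\operatorname{Re}\Theta_j=e_j\cdot z+(5+\tfrac52\kappa^2)(e_j\cdot z)^2-\tfrac52|z|^2+O(|z|^3).
\]
Let $J=3n+12$ and $a_j=\sum_{l\le J}\tau^{-l}a_{j,l}$. We solve the transport equations
\[
2\langle d\Theta_j,da_{j,l}\rangle+(\Delta_g\Theta_j)a_{j,l}=-\Delta_ga_{j,l-1},\qquad a_{j,-1}=0,
\]
formally, with $a_j=1$ on $e_j^\perp$. Truncate all series so that the equations hold up to $O(|z|^J)$. If $R_1$ and $\kappa$ are small, then $\operatorname{Re}\Theta_j\le\phi_j-|z|^2/4$ on $B(y,2R_1)$, and there
\[
|e^{-\tau\phi_j}L(e^{\tau\Theta_j}a_j)|\le C\tau^2(|z|^J+\tau^{-J})e^{-\tau|z|^2/4}\le C\tau^{2-J/2}.
\]
Lemma \ref{carleman} and interior estimates give exact solutions $v_j=e^{\tau\Theta_j}a_j+r_j$ with $|r_j|+|\nabla r_j|\le C\tau^{-n-2}e^{\tau\phi_j}$ on $B(y,R_1)$. This proves \eqref{vj}.

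Take $\omega$ with small support and $\omega(0)=1$. With $\Theta=\sum\Theta_j$, \eqref{peak} gives
\[
\mathcal K_y=\tau^n\chi\int\omega\,e^{\tau\Theta}a_1a_2a_3a_4\,d\eta+O(\tau^{-2}).
\]
Here $\operatorname{Re}\Theta\le0$ and $\Theta=i\eta\cdot z+O(|z|^2)$, smoothly in $\eta$. For small $R_1$ we have $|\partial_\eta\Theta|\ge|z|/2$, and all $\eta$-derivatives of $\Theta$ are $O(|z|)$. Integration by parts in $\eta$ gives the first bound in \eqref{kernel}. Rescaling $z$ by $\tau$ and using dominated convergence, we find that $\int\mathcal K_y\,dV_g\to(2\pi)^n$ uniformly as $\tau\to\infty$.
\end{proof}

\subsection{Focusing solutions}
Suppose now that $M$ is transversally anisotropic. Embedding $M_0$ in a closed manifold $N_0$, we may assume that $M$ lies in the interior of $\mathcal N=[-T,T]\times N_0$.

\begin{proposition}\label{focus}
For $k\ge k_0$ and $y\in M$ there is a solution of $Lv_y=0$ on $\mathcal N$ with $|v_y(y)|\ge1/2$ and
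\[
|\nabla^jv_y(x)|\le Ck^j(1+kd(x,y))^{-(n-1)/2},\qquad j=0,1,2.
\]
In particular, $k^n|v_y|^4$ is a $k$-kernel at $y$ on $\mathcal N$.
\end{proposition}
\begin{proof}
Let $t=x_1-y_1$, and let $z$ be normal coordinates on $N_0$ at $y'$. We work in the cylinder $|t|\le2T+1$, $|z|\le R$, with $R$ small. Solve
\[
\partial_tS=(1-|d_zS|_{g_0}^2)^{1/2},\qquad S|_{t=0}=\eta\cdot z.
\]
For $\eta=0$ the characteristics are vertical lines and $S=t$. So for $|\eta|\le\eta_0$ there is a smooth solution in the whole cylinder, and $S=t+\eta\cdot z+O(|\eta|^2)$. Inserting this in the equation gives
\[
S=\eta\cdot z+t\Psi,\qquad\Psi=1-\tfrac12|\eta|^2_{g_0(z)}+O(|\eta|^3),
\]
with $\Psi$ smooth. The transport equations give a smooth amplitude $a=\sum_{l\le J}k^{-l}a_l$ with $a|_{t=0}=1$ and $L(e^{ikS}a)=O(k^{-J})$. Put
\[
v^0=\chi(z)\int e^{ikS}a\,\omega(\eta)\,d\eta,
\]
where $\omega\in C_c^\infty(\{|\eta|<\eta_0\})$ has integral $1$, and $\chi\in C_c^\infty(\{|z|<R\})$ equals $1$ for $|z|\le R/2$.

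Let $\gamma=R/(4T+2)$ and take $\eta_0$ small. Where $|z|\ge\gamma|t|$ we have $|\partial_\eta S|\ge|z|/2$, so the integral is $O((1+k|z|)^{-\infty})$. This region contains $\supp d\chi$. Where $|z|\le\gamma|t|$, the phase $S/t$ has bounded $\eta$-derivatives and a uniformly definite Hessian. Stationary phase then gives the bound $C(1+k|t|)^{-(n-1)/2}$. Each derivative in $x$ costs a factor $k$. Thus $v^0$ satisfies the required bounds, $v^0(y)=1$, and $\nabla^jLv^0=O(k^{j-J})$.

To remove the error, expand in eigenfunctions of $N_0$. Each operator $\partial_t^2+m$, $m\in\R$, has a fundamental solution bounded by $|t|/2$. For $m=\mu^2>0$ take $\sin(\mu|t|)/2\mu$, for $m=-\mu^2<0$ take $(1-e^{-\mu|t|})/2\mu$, and for $m=0$ take $|t|/2$. So $L$ has a right inverse on $L^2([-T-1,T+1]\times N_0)$ that is bounded uniformly in $k$. For large $J$, interior estimates show that the correction to $v^0$ is $O(k^{-n})$ in $C^2(\mathcal N)$.

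The last claim follows from $2(n-1)\ge n+1$ and from $|v_y|\ge1/4$ on a ball of radius comparable to $1/k$.
\end{proof}

\section{Locality of the solution operator}\label{loc}
Let $0<\epsilon\le1$, and let $q\in L^2(M)$ satisfy $\|q\|_M\le1$ and
\begin{equation}\label{hypq}
\Big|\int_Mquv\,dV_g\Big|\le\epsilon\|u\|_{C^2(M)}\|v\|_{C^2(M)},\qquad u,v\in\Sol(X_0).
\end{equation}
We shall show that $\mathcal R(qu)$ is controlled near a point by the values of $u$ near that point.

\begin{proposition}\label{local}
There is $\delta>0$ with the following property. For $p\in X_*$ and $0<r<\delta$ there are $C,\theta>0$, independent of $k,\epsilon,q$, such that
\[
\|\mathcal R(qu)\|_{B(p,r)}\le e^{Ck}\big(\|u\|_{B(p,2r)}+\epsilon^\theta\|u\|_X\big),\qquad u\in\Sol(X).
\]
\end{proposition}

The idea is to represent $u\mapsto\mathcal R(qu)$ by an integral kernel, and then to modify the kernel until it is concentrated near the diagonal $\mathcal D\subset N\times N$.

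\subsection{Kernels and their supports}
Let $H^{i,j}=H^i(N)\otimes H^j(N)$, with variables $(x,y)$. For $K\in H^{2,2}$ and for a \emph{pair} $\alpha=(f,h)\in H^{0,2}\times H^{2,0}$, set
\[
\bL K=(L_xK,L_yK),\qquad\bL\alpha=L_yf-L_xh\in H^{0,0}.
\]
Then $\bL\bL K=0$.

All these objects are families indexed by the data $(k,\epsilon,q)$, and are measured in the spaces just named. A family is \emph{tame} if its norm is at most $e^{Ck}$, and \emph{small} if its norm is at most $e^{Ck}\epsilon^\theta$, for some $C,\theta>0$ independent of the data. It is tame, or small, \emph{on an open set} if this holds after multiplication by any smooth cutoff supported in that set. We denote by $\esupp$ the complement of the largest open set on which the family is small.

We use unique continuation in the following form.
\begin{itemize}
\item[(UC)] Let $K$ be tame and $\bL K$ small on a connected open set. If $K$ is small near one point of this set, then $K$ is small on the whole set.
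\end{itemize}
To see this, apply the H\"older estimate for interior propagation of smallness with a source term \cite[Theorem 5.1]{ARRV} to $e^{\sqrt2kt}K$ and the operator $\Delta_x+\Delta_y+\partial_t^2$, which does not depend on $k$. This gives smallness in $L^2$. Interior estimates in $y$ and then in $x$ give smallness in $H^{2,2}$.

A tame pair $(f,h)$ supported in $X\times X$ is \emph{admissible} if
\begin{equation}\label{adm}
\int f(x,y)u(x)\,dV_g(x)=\mathcal R(qu)(y),\qquad u\in\Sol(X).
\end{equation}
If $K$ is tame and supported in $X\times X$, then replacing $\alpha$ by $\alpha-\bL K$ preserves admissibility and does not change $\bL\alpha$.

A compact set $S\supset\mathcal D$ is \emph{attainable} if, for all neighborhoods $\mathcal U$ of $S$ and $\mathcal V$ of $\mathcal D$, there is an admissible pair with
\[
\esupp\alpha\subset\mathcal U,\qquad\esupp\bL\alpha\subset\mathcal V.
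\]
Compact supersets of attainable sets are attainable. By compactness, so is the intersection of any chain of attainable sets.

\begin{lemma}\label{start}
The set $\mathcal D\cup(X_0\times X_0)$ is attainable.
\end{lemma}
\begin{proof}
Partition $M$ into finitely many measurable sets, each relatively compact in a small ball $B\subset X_0$. For $y$ in such a set, let $m(\cdot,y)\in\Sol(B)$ represent evaluation at $y$ on $\Sol(B)$, and extend it by zero. By \eqref{int}, $F(x,y)=q(y)m(x,y)$ is tame in $H^{0,0}$. Its support lies in $\mathcal V$ if the balls are small enough. The pair
\[
\alpha=(\Pi_x\mathcal R_yF,-\mathcal R_xF)
\]
is admissible and supported in $X_0\times X_0$, and $\bL\alpha=F-\Pi_x\Pi_yF$.

Let $(u_l)$ be a real orthonormal basis of $\Sol(X_0)$, and let $M\Subset M'\Subset X_0$. By \eqref{int}, $\sum_l|u_l|^2\le Ck^n$ on $M'$. Hence \eqref{hypq} and \eqref{int} give
\[
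\|\Pi_x\Pi_yF\|^2=\sum_l\|\Pi(qu_l)\|^2\le e^{Ck}\epsilon^2\sum_l\|u_l\|_{M'}^2\le e^{C'k}\epsilon^2.\qedhere
\]
\end{proof}

\subsection{Reduction of the support}
\begin{lemma}\label{cross}
Let $\phi_1,\phi_2$ be weights on domains $Y_1,Y_2\subset X$. Extend them smoothly to $N$ and put $\Phi=\phi_1(x)+\phi_2(y)$. Let $\alpha=(f,h)$ be a tame pair supported in $Y=Y_1\times Y_2$, with
\[
\esupp\bL\alpha\subset\{\Phi<a\},\qquad\esupp\alpha\subset\{\Phi<b\}.
\]
Then there is $K\in H^{2,2}$, supported in $Y$, such that $K$ is tame and $\bL K-\alpha$ is small on $\{\Phi>a\}$, and $K$ is small on $\{\Phi>b\}$.
\end{lemma}
\begin{proof}
Write $\|\cdot\|_{\sigma;i,j}=\|e^{\sigma(\Phi-a)}\cdot\|_{H^{i,j}}$, and let $\sigma\ge\sigma_0=Ck$. Let $\Pi_\sigma$ be the orthogonal projection in $L^2(Y_1,e^{2\sigma\phi_1}dV_g)$ onto the orthogonal complement of the closed subspace $LH_0^2(Y_1)$. We let it act in the variable $x$. Then
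\[
f=L_xK_\sigma+\Pi_\sigma f,\qquad K_\sigma\in H_0^2(Y_1)\otimes H_0^2(Y_2).
\]
Since $\Pi_\sigma$ commutes with $L_y$ and $\Pi_\sigma L_xh=0$, we have
\begin{gather*}
L_y\Pi_\sigma f=\Pi_\sigma\bL\alpha,\qquad L_x(L_yK_\sigma-h)=(1-\Pi_\sigma)\bL\alpha,\\
L_x(K_{\sigma+1}-K_\sigma)=\Pi_\sigma f-\Pi_{\sigma+1}f.
\end{gather*}
Apply \eqref{car}, which also holds for functions with values in a Hilbert space. We use it in $y$ for the first identity, and in $x$ for the other two and for $L_xK_\sigma=(1-\Pi_\sigma)f$. This gives
\begin{align}
\|L_xK_\sigma-f\|_{\sigma;0,2}+\|L_yK_\sigma-h\|_{\sigma;2,0}&\le C\sigma\|\bL\alpha\|_{\sigma;0,0},\label{c1}\\
\|K_{\sigma+1}-K_\sigma\|_{\sigma;2,2}&\le C\sigma^2\|\bL\alpha\|_{\sigma;0,0},\label{c2}\\
\|K_\sigma\|_{\sigma;2,2}&\le C\sigma\|f\|_{\sigma;0,2}.\label{c3}
\end{align}
By the assumptions on the supports, there are $\eta,\theta>0$ such that
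\[
\|\bL\alpha\|_{\sigma;0,0}+e^{\sigma(a-b)}\|f\|_{\sigma;0,2}\le e^{Ck}(e^{-\eta\sigma}+e^{C\sigma}\epsilon^\theta).
\]
Let $\sigma_1=\sigma_0+\lfloor\gamma\log(1/\epsilon)\rfloor$ with $\gamma>0$ small. For $\sigma_0\le\sigma\le\sigma_1$ the right side is at most $e^{C'k}e^{-\eta\sigma}$.

Take $K=K_{\sigma_1}$. On $\{\Phi>a\}$, removing the exponential weight costs at most a power of $\sigma$. Summing \eqref{c2} over $\sigma=\sigma_0,\dots,\sigma_1-1$, and using \eqref{c3} at $\sigma_0$, shows that $K$ is tame there. Since $e^{-\eta\sigma_1/2}$ is small, the other two claims follow from \eqref{c1} and \eqref{c3} at $\sigma_1$.
\end{proof}

Let $V$ be a smooth vector field on $N\times N$ tangent to $\mathcal D$. A set is \emph{$V$-closed} if its complement is invariant under the forward flow of $V$.

\begin{lemma}\label{bump}
Let $S$ be attainable and $V$-closed, and let $(x_0,y_0)\in S\setminus\mathcal D$ be interior to $X\times X$. Let $\phi_1,\phi_2$ be weights near $x_0,y_0$ respectively, and put $\Phi=\phi_1(x)+\phi_2(y)$. Suppose that $\Phi=0$ and $V\Phi>0$ at $(x_0,y_0)$, and that $\Phi<0$ at all other nearby points of $S$. Then $S$ has a proper subset that is attainable and $V$-closed.
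\end{lemma}
\begin{proof}
Take a small product $Y$ of closed balls around $x_0$ and $y_0$, disjoint from $\mathcal D$, on which $V\Phi>0$ and the assumption on $S$ holds. Let $\chi\in C_c^\infty(Y^{\rm int})$ equal $1$ on an open neighborhood $\mathcal B$ of $(x_0,y_0)$. Choose $t_0>0$, then a smaller open neighborhood $\mathcal B'$, and then $\eta>0$, so that:
\begin{itemize}
\item flow segments of duration $t_0$ that start in $\overline{\mathcal B'}$ stay in $\mathcal B$ and end in $\{\Phi>\eta\}$;
\item $\Phi<-2\eta$ on $(S\cap Y)\setminus\mathcal B'$.
\end{itemize}
Put $S'=S\setminus(\mathcal B'\cap\{\Phi>-\eta\})$. A flow line starting in the removed part of $S$ stays in that part until it leaves $S$. So $S'$ is $V$-closed.

Let $\mathcal U'$ be an open neighborhood of $S'$. Take $\psi\in C_c^\infty(\mathcal B'\cap\{\Phi>-2\eta\})$ equal to $1$ on an open neighborhood $\mathcal W$ of $S\cap Y\cap\{\Phi\ge-\eta\}$. The compact set $\supp\psi\setminus(\mathcal U'\cup\mathcal W)$ misses $S$. Hence so does the compact union $\Sigma$ of the flow segments of duration $t_0$ that start in it.

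Choose an admissible $\alpha$ with $\esupp\bL\alpha$ in a prescribed neighborhood of $\mathcal D$ disjoint from $Y$. We take $\esupp\alpha$ so close to $S$ that it lies in $(\mathcal U'\cup\mathcal W)\setminus\Sigma$, meets $Y$ only where $\Phi<\eta$, and meets $Y\setminus\mathcal B'$ only where $\Phi<-2\eta$. Lemma \ref{cross} applies to $\chi\alpha$ with $a=-2\eta$ and $b=\eta$, and gives a family $K$.

The pair $\alpha'=\alpha-\bL(\psi K)$ is admissible and small on $\mathcal W$. Near each segment in $\Sigma$, the family $K$ is tame and $\bL K$ is small, and $K$ is small near the endpoint. By (UC), $K$ is small near $\Sigma$. Therefore $\alpha'$ is also small near every point outside $\mathcal U'\cup\mathcal W$. Thus $\esupp\alpha'\subset\mathcal U'$, and $S'$ is attainable.
\end{proof}

The next lemma supplies weights at arbitrarily small distance from the diagonal.

\begin{lemma}\label{geom}
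There is $A=A(n)\ge1$ with the following property. Let $\tilde g$ be a smooth metric on $\{|\zeta|\le4\}\subset\R^n$ that is sufficiently close to the Euclidean metric in $C^3$, and let $\tilde d$ be its distance function. For $0<\beta\le1$ put
\[
\rho(x,y)=A\,\tilde d(x,y)^{1/2}+\beta\log\frac{\tilde d(x,y)}3+|x|^2+|y|^2.
\]
Let $x_0\ne y_0$ lie in the closed unit ball. Then there are $\tilde g$-weights $\phi_1,\phi_2$ near $x_0,y_0$ such that $\Phi=\phi_1(x)+\phi_2(y)$ satisfies $\Phi=0$ and $d\Phi=d\rho$ at $(x_0,y_0)$, and $\Phi<0$ at all other nearby points of $\{\rho\le\rho(x_0,y_0)\}$.
\end{lemma}
\begin{proof}
In this proof constants depend only on $n$. Let $\ell=\tilde d(x_0,y_0)<3$, $F(\ell)=A\ell^{1/2}+\beta\log(\ell/3)$ and $\lambda=F'(\ell)$. Then
\begin{equation}\label{lam}
\lambda\ge A/4,\quad\lambda^2\ell\ge A^2/4,\quad\lambda\ell\le A+1,\quad F''(\ell)\ge-\lambda/\ell.
\end{equation}
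Identify the tangent spaces at $x_0$ and $y_0$ by parallel transport, and write $\cdot$ for their inner product. Let $\omega=\nabla_x\tilde d=-\nabla_y\tilde d$. The subscript $\perp$ denotes the component orthogonal to $\omega$. We have
\[
\nabla_x\rho=\lambda(\omega+m),\qquad\nabla_y\rho=-\lambda(\omega-m'),
\]
where $|m|+|m'|\le C/\lambda$ and $|m-m'|\le C\ell/\lambda$. Both gradients are nonzero for large $A$.

For a tangent vector $(U,U')$ at $(x_0,y_0)$, put $Z=U-U'$, $H=(U+U')/2$ and $\mathfrak n=|U|^2+|U'|^2$. The second variation formula and the Cauchy--Schwarz inequality give $\nabla^2\tilde d\ge\ell^{-1}|Z_\perp|^2-o(1)\ell\,\mathfrak n$, where $o(1)\to0$ as $\tilde g$ tends to the Euclidean metric. The Hessian of $|x|^2+|y|^2$ is $(2+o(1))\mathfrak n$. So by \eqref{lam}, if $\tilde g$ is close enough in terms of $A$, then
\begin{equation}\label{hess}
\nabla^2\rho\ge\frac\lambda\ell\big(|Z_\perp|^2-(\omega\cdot Z)^2\big)+\mathfrak n.
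\end{equation}
Define a symmetric matrix $P$ and a quadratic form $G$ by
\[
P=2\big(\omega\otimes m+m\otimes\omega-(m\cdot\omega)I\big),\qquad G(H)=2(m\cdot H)^2-\tfrac12|(PH)_\perp|^2.
\]
Since $\omega\cdot PH=2m\cdot H$, expansion of the squares gives
\begin{align*}
|Z_\perp|^2-(\omega\cdot Z)^2={}&|Z_\perp-(PH)_\perp|^2+2PH\cdot Z+2G(H)\\
&-(\omega\cdot Z+2m\cdot H)^2.
\end{align*}
Here $2PH\cdot Z=PU\cdot U-PU'\cdot U'$ and $2G(H)=G(U)+G(U')-\frac12G(Z)$. On $\ker d\rho$ we have $\omega\cdot Z+2m\cdot H=(m-m')\cdot U'$, and consequently
\[
|G(Z)|\le C\lambda^{-2}|Z|^2\le C\lambda^{-2}\big(|Z_\perp-(PH)_\perp|^2+\lambda^{-2}\mathfrak n\big).
\]
Define the quadratic forms
\[
Q_1=\frac\lambda\ell(G+P)+\frac12I,\qquad Q_2=\frac\lambda\ell(G-P)+\frac12I.
\]
For large $A$, \eqref{hess} and \eqref{lam} now show that on $\ker d\rho$,
\begin{equation}\label{gap}
\nabla^2\rho-Q_1(U)-Q_2(U')\ge\Big(\frac12-\frac C{\lambda^3\ell}-\frac{C\ell}\lambda\Big)\mathfrak n\ge\frac{\mathfrak n}4.
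\end{equation}

We next compute traces, and identify a $2$-plane with its orthogonal projection $\pi$. We have $\tr_\pi P=-4(1-\pi)\omega\cdot m$. Hence
\begin{align*}
\tr_\pi P&=4|(1-\pi)m|^2&&\text{if }\omega+m\in\pi,\\
\tr_\pi(-P)&\ge4|(1-\pi)m|^2-C\ell\lambda^{-2}&&\text{if }\omega-m'\in\pi.
\end{align*}
In both cases $\pi$ is within $C/\lambda$ of a plane $\pi_0$ with an orthonormal basis $\omega,\xi$. Since $(P\omega)_\perp=2m_\perp$ and $(P\xi)_\perp=-2(m\cdot\omega)\xi$, we find
\[
\tr_{\pi_0}G=2(m\cdot\xi)^2-2|m_\perp|^2=-2|(1-\pi_0)m|^2.
\]
Thus $\tr_\pi G\ge-2|(1-\pi)m|^2-C\lambda^{-3}$. On the respective planes this gives
\[
\tr_\pi Q_j\ge1-C/(\lambda^2\ell)-C/\lambda>0.
\]

Let $\phi_1$ vanish at $x_0$ with gradient $\nabla_x\rho$ and Hessian $Q_1$. Let $\phi_2$ vanish at $y_0$ with gradient $\nabla_y\rho$ and Hessian $Q_2$. These functions are weights near $x_0$ and $y_0$. Put $\rho_0=\rho-\rho(x_0,y_0)$. By \eqref{gap}, for large $C'$ the function $\rho_0+C'\rho_0^2-\Phi$ has a strict local minimum, equal to $0$, at $(x_0,y_0)$. This proves the last claim.
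\end{proof}

\subsection{Propagation through the manifold}
Set $S(p,\delta)=\mathcal D\cup(N\setminus B(p,\delta))^2$.

\begin{lemma}\label{double}
There is $\delta_0>0$ such that, for $p\in X_*$ and $0<\delta\le\delta_0$, if $S(p,\delta)$ is attainable then so is $S(p,2\delta)$.
\end{lemma}
\begin{proof}
Write $d_x=d(x,p)$ and $\iota(x)=\delta/d_x$. Take $A$ from Lemma \ref{geom}, and fix $r_2>0$ with $A\sqrt{3r_2}+2r_2^2<1/4$. We shall choose $r_1<r_2/2$ next, and $\delta_0$ last. Define
\[
O_1=\{\iota(x)<r_1,\ \iota(y)>r_2\},\qquad O_2=\{\iota(y)<r_1,\ \iota(x)>r_2\}.
\]

\noindent\textbf{Step 1}: the set $S_0=S(p,\delta)\setminus(O_1\cup O_2)$ is attainable.

Let $0<\eta<1/10$, and let $\mathcal V\subset\{d(x,y)<\eta\delta\}$ be a neighborhood of $\mathcal D$. Choose an admissible $\alpha$ with
\[
\esupp\bL\alpha\subset\mathcal V,\qquad\esupp\alpha\subset\mathcal V\cup\{\iota(x),\iota(y)<1+\eta\}.
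\]
Let $Y_1=X\cap\{\iota\le1+2\eta\}$, $Y_2=Y_1\cap\overline B(p,R_0)$ and $Y=Y_1\times Y_2$. The function $-2\log d_y+d_y$ is a weight on $Y_2$, because the relevant trace equals $1/d_y+O(1)$ and $R_0$ is small. By \eqref{pole}, we can add a constant to $\phi_p(x)-2\log d_y+d_y$ so that the result $\Phi$ satisfies
\begin{equation}\label{Phi}
\log\frac{\delta d_x}{d_y^2}-C_0\le\Phi\le\log\frac{\delta d_x}{d_y^2}-2\quad\text{on }Y,
\end{equation}
with $C_0$ independent of $p,\delta,\eta$. Choose $r_1$ so that $\log(r_2^2/r_1)>C_0+1$. Then $\Phi>1$ on $O_1\cap Y$.

Let $\chi$ be a cutoff supported in $\{\iota(x),\iota(y)<1+2\eta,\ d_y<R_0\}$ and equal to $1$ near $\{\iota(x),\iota(y)\le1+\eta,\ d_y\le R_0/2\}$. Then
\[
\esupp\bL(\chi\alpha)\subset Y\cap(\mathcal V\cup\{d_y\ge R_0/2\}).
\]
On this set $\delta d_x/d_y^2\le4$ if $\delta_0$ is small, so $\Phi<0$ there. Apply Lemma \ref{cross} to $\chi\alpha$, with $a=0$ and $b$ large, to get $K$. Let $\psi$ be a smooth function of $\Phi$ that vanishes for $\Phi\le1/2$ and equals $1$ for $\Phi\ge1$. Then $\psi K$ is tame, and by \eqref{Phi} it is supported in $Y\cap\{d_x\ge2d_y\}$. If $\delta_0/r_2<R_0/2$, then $\alpha-\chi\alpha$ is small on $O_1$. Hence $\alpha-\bL(\psi K)$ is small on $O_1$.

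Exchanging the roles of $x$ and $y$ gives a correction $\psi'K'$ for $O_2$, supported in $\{d_y\ge2d_x\}$. The two corrections do not interfere, and the essential support of $\alpha-\bL(\psi K+\psi'K')$ lies in
\[
\big(\mathcal V\cup\{\iota(x),\iota(y)\le1+2\eta\}\big)\setminus(O_1\cup O_2).
\]
Since $\eta$ is arbitrary, $S_0$ is attainable.

\noindent\textbf{Step 2}: inversion.

Let $z$ be normal coordinates at $p$ and put $\zeta=\delta z/|z|^2$, so that $|\zeta|=\iota$. In the coordinates $\zeta$, the conformal metric $\delta^2|z|^{-4}g$ tends to the Euclidean metric as $\delta\to0$. The convergence is in $C^\infty$ on $\{r_1/4\le|\zeta|\le4\}$, uniformly in $p$. Using a fixed cutoff, we obtain a metric $\tilde g$ on $\{|\zeta|\le4\}$ that is conformal to $g$ where $|\zeta|\ge r_1/2$. For small $\delta_0$, Lemma \ref{geom} applies to $\tilde g$.

Let $\xi=\chi_0(|\zeta|)\,\zeta\cdot\partial_\zeta$. Here $\chi_0\ge0$ is smooth, vanishes outside $(r_1,3)$, is nondecreasing on $[0,2]$, and equals $1$ on $[r_2,2]$. Extend $\xi$ by zero to $N$ and put $V=(\xi(x),\xi(y))$. The flow of $\xi$ does not decrease $\iota$, and it fixes the points with $\iota\le r_1$. So $S_0$ is $V$-closed. By Zorn's lemma, $S_0$ contains a minimal attainable $V$-closed set $S$. It suffices to prove that $S\subset S(p,2\delta)$.

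Suppose not. Every point of $S\setminus\mathcal D$ with $\max(\iota(x),\iota(y))>r_2$ lies in the compact set
\[
S_1=S\cap\{r_1\le\iota(x),\iota(y)\le1\}.
\]
So $S_1$ contains a point off $\mathcal D$ with $\max(\iota(x),\iota(y))>1/2$. Let $\rho$ be the function of Lemma \ref{geom} in the coordinates $\zeta$. For small $\beta$, the maximum of $\rho$ on $S_1$ exceeds $1/4$. It is attained at a point $(x_0,y_0)\notin\mathcal D$, because $\rho=-\infty$ on $\mathcal D$. By the choice of $r_2$, we have $\max(\iota(x_0),\iota(y_0))>r_2$. Hence $S$ and $S_1$ coincide near $(x_0,y_0)$.

On $\{|\zeta|\le2\}$ the field $\xi$ is the Euclidean gradient of a convex function. The first variation formula therefore gives $V\tilde d\ge-o(1)\tilde d$ as $\delta\to0$. By \eqref{lam},
\[
V\rho(x_0,y_0)\ge2r_2^2-o(1)(A+1)>0
\]
if $\delta_0$ is small. The weights given by Lemma \ref{geom} are also weights for $g$, by conformal invariance. Lemma \ref{bump} now contradicts the minimality of $S$.
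\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Choose $\delta\le\delta_0$ and $p_0\in X_*$ with $B(p_0,\delta)\cap X_0=\emptyset$. By Lemma \ref{start}, $S(p_0,\delta)$ is attainable. By Lemma \ref{double}, attainability of $S(p,\delta)$ implies that of $S(p',\delta)$ whenever $d(p,p')\le\delta$. Since $X_*$ is connected, $S(p,\delta)$ is attainable for all $p\in X_*$. For $r<\delta$, this set misses $(N\setminus B(p,2r))\times\overline B(p,r)$. So there is an admissible pair that is small near the latter set, and \eqref{adm} gives the estimate.
\end{proof}

We finish the section by making the estimate local in three solutions at once.

\begin{proposition}\label{tri}
For $0<R\le R_0$ there are $r\in(0,R)$ and $C,\theta>0$ with the following property. Suppose that $\|c\|_M\le1$, $0<\epsilon\le1$ and
\begin{equation}\label{hypc}
\Big|\int_Mcu_1u_2u_3u_4\,dV_g\Big|\le\epsilon\prod_{j=1}^4\|u_j\|_{C^2(M)},\qquad u_j\in\Sol(X_0).
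\end{equation}
Then for all $p\in X_*$ and $u_1,u_2,u_3\in\Sol(X)$,
\[
\|\mathcal R(cu_1u_2u_3)\|_{B(p,r)}\le e^{Ck}\Big(\prod_{j=1}^3\|u_j\|_{B(p,R)}+\epsilon^\theta\prod_{j=1}^3\|u_j\|_X\Big).
\]
\end{proposition}
\begin{proof}
It suffices to treat a fixed $p$; uniformity follows by using $R/2$ and a finite covering. In Lemma \ref{runge}, choose $r<\min(\delta,R/4)$ with $b(2r)\ge3a$. Apply Proposition \ref{local} to $q=cu_2u_3/(\|u_2\|_{C^2(M)}\|u_3\|_{C^2(M)})$. With \eqref{int}, this gives
\begin{equation}\label{sep}
\|\mathcal R(cu_1u_2u_3)\|_{B(p,r)}\le e^{Ck}\big(\|u_1\|_{B(p,2r)}+\epsilon^\theta\|u_1\|_X\big)\|u_2\|_X\|u_3\|_X,
\end{equation}
and the same holds with the indices permuted.

Let $u\in\Sol(X)$ with $\|u\|_{B(p,R)}=1$. Let $u_\sigma$, $\sigma\ge\sigma_0=Ck$, be its approximations from Lemma \ref{runge} with radius $2r$. Let $l_*\ge0$ be the least integer with $e^{al_*}\ge\|u\|_X$. Write $u=\sum_{l=0}^{l_*+1}u^l$, where
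\[
u^0=u_{\sigma_0},\quad u^l=u_{\sigma_0+l}-u_{\sigma_0+l-1}\ \ (1\le l\le l_*),\quad u^{l_*+1}=u-u_{\sigma_0+l_*}.
\]
Then
\[
\|u^l\|_X\le e^{Ck+al},\qquad\|u^l\|_{B(p,2r)}\le Ce^{-3al},\qquad\sum_l\|u^l\|_X\le e^{Ck}\|u\|_X.
\]
Normalize and decompose $u_1,u_2,u_3$ in this way. For the term with indices $(l_1,l_2,l_3)$, use \eqref{sep} with the local norm on the factor of largest index. The term is bounded by
\[
e^{Ck}\Big(e^{-a\max_jl_j}+\epsilon^\theta\prod_j\|u_j^{l_j}\|_X\Big).
\]
Summing over the indices proves the proposition.
\end{proof}

\section{Proof of the main results}\label{proof}
Below, $s>0$, $k\ge1$, $\epsilon$ is the norm \eqref{eps}, and $E=-\log\epsilon$. The constants depend only on $(M,g)$ and $s$.

\begin{theorem}\label{thm1}
Let $(M,g)$ be any smooth compact connected Riemannian manifold with nonempty smooth boundary, of dimension $n\ge3$. There is $C_1$ such that, for all $c\in H^s(M)$ and $\tau\ge k$,
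\begin{equation}\label{est1}
\|c\|_{L^2}\le e^{C_1\tau}\epsilon+C_1\tau^{-s}\|c\|_{H^s}.
\end{equation}
In particular, if $\|c\|_{H^s}\le\mathcal M$ and $E\ge2C_1k$, then $\|c\|_{L^2}\le C(1+\mathcal M)E^{-s}$.
\end{theorem}

\begin{remark}
Letting $\tau\to\infty$ shows that $D_0^3\Lambda_c$ determines $c\in H^s(M)$. The proof also covers $0\le k<1$, if $k$ is replaced by $1$ in all the bounds.
\end{remark}

\begin{theorem}\label{thm2}
Suppose in addition that $M$ is transversally anisotropic, with arbitrary $(M_0,g_0)$. Then for $1\le\mu\le k$,
\begin{equation}\label{est2}
\|c\|_{L^2}\le Ck^{8-n}\mu^{(7n-9)/4}\epsilon+C\mu^{-s}\|c\|_{H^s}.
\end{equation}
If $\|c\|_{H^s}\le\mathcal M$ and $\epsilon<1$, then
\begin{equation}\label{est3}
\|c\|_{L^2}\le Ck^{(3n+23)/4}\epsilon+\frac{C(1+\mathcal M)}{(k+E)^s}.
\end{equation}
\end{theorem}

\begin{remark}
These estimates improve \eqref{LZ} in every regime. Let $s=1$. For $E\ge2C_1k$, Theorem \ref{thm1} gives $\|c\|_{L^2}^2\lesssim E^{-2}$. For smaller $E$, the choice $\mu=k^{2/3}$ gives $\|c\|_{L^2}^2\lesssim k^{13+n/3}\epsilon^2+k^{-4/3}$, and $13+n/3<12+3n/4$. We do not claim that the power of $k$ in \eqref{est3} is optimal.
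\end{remark}

\begin{theorem}\label{thm3}
Let $\operatorname{Spec}$ denote the Dirichlet spectrum of $-\Delta_g$ on $M$.

\textup{(i)} Suppose that $g$ is real-analytic in some interior coordinate ball. If $\dist(k^2,\operatorname{Spec})\ge e^{-k}$ and $\tau\ge k$, there is $c\in C_c^\infty(M^{\rm int})$ with
\[
\|c\|_{H^s}=1,\qquad\|c\|_{L^2}\ge\tau^{-s}/C,\qquad\epsilon\le e^{-\tau}.
\]

\textup{(ii)} Let $M$ be the round sphere $\mathbb S^3$ with a small open ball removed. There are $\gamma>0$, a sequence of wavenumbers $k\to\infty$, and coefficients $c_k$ bounded in every $C^m(M)$, such that $\|c_k\|_{L^2}\ge\gamma$ and $\epsilon\le e^{-\gamma k}$.
\end{theorem}

\begin{remark}
Part \textup{(i)} shows that the remainders in \eqref{est1} and \eqref{est3} are optimal whenever the metric is analytic somewhere. Part \textup{(ii)} shows that \eqref{est3} fails on general manifolds, with any power of $k$, and that the condition $E\gtrsim k$ in Theorem \ref{thm1} cannot be removed.
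\end{remark}

By polarization, $\sup_{\|f\|_{C^2}\le1}\|\Lambda_c'f\|_{L^{4/3}}$ lies between $\epsilon/54$ and $\epsilon/6$. So all three theorems hold for $\Lambda_c'$ as well, with other constants.

The proofs start from Green's formula for \eqref{w}. If $Lv_4=0$ and $v_4|_{\partial M}=f_4$, then
\begin{equation}\label{green}
6\int_Mcv_1v_2v_3v_4\,dV_g=\int_{\partial M}D_0^3\Lambda_c(f_1,f_2,f_3)f_4\,dS.
\end{equation}
Consequently
\begin{equation}\label{ineq}
\Big|\int_Mcv_1v_2v_3v_4\,dV_g\Big|\le\epsilon\prod_{j=1}^3\|f_j\|_{C^2(\partial M)}\,\|f_4\|_{L^4(\partial M)}.
\end{equation}
The following lemma turns bounds against kernels into bounds for $c$. The ambient manifold is $N$ or $\mathcal N$.

\begin{lemma}\label{approx}
Let $1\le\mu\le\tau$ and $M_\mu=\{y\in M:d(y,\partial M)\ge1/\mu\}$. Suppose that for each $y\in M_\mu$ there is a $\tau$-kernel $\mathcal K_y$ at $y$ with $|\int_Mc\,\mathcal K_y\,dV_g|\le F(y)$. Then
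\[
\|c\|_{L^2}\le C\|F\|_{M_\mu}+C\mu^{-s}\|c\|_{H^s}.
\]
\end{lemma}
\begin{proof}
Let $s'=\min(s/2,1/4)$. By \eqref{kernel} and the Cauchy--Schwarz inequality, for almost every $y\in M_\mu$,
\begin{align*}
|c(y)|^2&\le CF(y)^2+C\int|\mathcal K_y(x)|\,|c(x)-c(y)|^2\,dV_g(x)\\
&\le CF(y)^2+C\tau^{-2s'}\int\frac{|c(x)-c(y)|^2}{d(x,y)^{n+2s'}}\,dV_g(x).
\end{align*}
Since $s'<1/2$, extension by zero is bounded on $H^{s'}(M)$, and Hardy's inequality $\|d(\cdot,\partial M)^{-s'}c\|_M\le C\|c\|_{H^{s'}}$ holds \cite[Chapter 1, Section 11]{LM}. We integrate over $M_\mu$, and use Hardy's inequality on $M\setminus M_\mu$. This gives $\|c\|_{L^2}\le C\|F\|_{M_\mu}+C\mu^{-s'}\|c\|_{H^{s'}}$. By interpolation and Young's inequality, the last term is at most $\frac12\|c\|_{L^2}+C\mu^{-s}\|c\|_{H^s}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Normalize $\|c\|_{L^2}=1$. We multiply $\epsilon$ by a constant, and replace it by an arbitrary positive number if it is zero, so that \eqref{ineq} implies \eqref{hypc}. We may assume $\epsilon\le1$, since otherwise there is nothing to prove. It suffices to treat $\tau\ge C_2k$ with $C_2$ large, because $\tau$ can be replaced by $C_2\tau$.

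Fix $y\in M$ and $\eta\in\supp\omega$, and take $v_j$ and $\chi$ from Proposition \ref{four}. Apply Lemma \ref{runge} with $R=R_1$, $r=R_1/2$ and $\sigma$ a large multiple of $\tau$. Together with \eqref{int}, it gives $u_1,u_2,u_3\in\Sol(X)$ with
\[
\|u_j\|_X\le e^{C\tau},\qquad|u_j-v_j|\le e^{-\tau}e^{\tau\phi_j}\quad\text{on }B(y,R_1/3).
\]
Let $W=\mathcal R(cu_1u_2u_3)$. By \eqref{R}, $LW=(1-\Pi)(cu_1u_2u_3)$. By \eqref{hypc}, $\|\Pi(cu_1u_2u_3)\|\le e^{C\tau}\epsilon$. Integrating $LW$ against $\chi v_4$, and using \eqref{peak} and \eqref{vj}, we obtain
\begin{equation}\label{key}
\Big|\int_Mc\chi v_1v_2v_3v_4\,dV_g\Big|\le\Big|\int W\,[L,\chi]v_4\,dV_g\Big|+e^{C\tau}\epsilon+Ce^{-\tau}.
\end{equation}

On $\supp d\chi$ we have $\sum\phi_j\le-8\gamma$ for a fixed $\gamma\in(0,1/2)$. Choose $R<R_1/12$ so small that each $\phi_j$ oscillates by at most $\gamma$ on every ball $B(p,R)$ with $p\in\supp d\chi$. Let $r$ be given by Proposition \ref{tri}. For these $p$,
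\begin{gather*}
\|W\|_{B(p,r)}\le e^{Ck}e^{\tau(\phi_1+\phi_2+\phi_3)(p)+3\gamma\tau}+e^{C\tau}\epsilon^\theta,\\
|[L,\chi]v_4|\le C\tau e^{\tau\phi_4(p)+\gamma\tau}\quad\text{on }B(p,r).
\end{gather*}
A bounded number of the balls $B(p,r)$ cover $\supp d\chi$. So the first term on the right of \eqref{key} is at most $\tau e^{Ck-4\gamma\tau}+e^{C\tau}\epsilon^\theta$. We may assume $\theta\le1$. For large $C_2$, integration in $\eta$ gives
\[
\Big|\int_Mc\,\mathcal K_y\,dV_g\Big|\le Ce^{-\gamma\tau}+e^{C\tau}\epsilon^\theta,\qquad y\in M.
\]
Lemma \ref{approx} with $\mu=\tau$ yields
\[
1\le Ce^{-\gamma\tau}+e^{C\tau}\epsilon^\theta+C\tau^{-s}\|c\|_{H^s}.
\]
The first term is at most $1/3$ for large $C_2$, so one of the other two is at least $1/3$. Thus either $1\le3^{1/\theta}e^{C\tau/\theta}\epsilon$ or $1\le3C\tau^{-s}\|c\|_{H^s}$. In both cases \eqref{est1} holds. For the last claim, take $\tau=E/(2C_1)$ and use $\epsilon^{1/2}\le CE^{-s}$. \qed

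\subsection{Proof of Theorem \ref{thm2}}
For $k\le k_0$, the estimate \eqref{est2} is trivial. Let $k\ge k_0$, $y\in M_\mu$ and $\varrho=d(y,\partial M)$. Proposition \ref{focus} gives
\[
\|v_y\|_{C^2(\partial M)}\le Ck^2(k\varrho)^{-\frac{n-1}2},\qquad\|v_y\|_{L^4(\partial M)}\le Ck^{-\frac{n-1}2}\varrho^{-\frac{n-1}4}.
\]
Use \eqref{ineq} with $v_1=v_3=v_y$ and $v_2=v_4=\overline{v_y}$. We obtain
\[
\Big|\int_Mc\,k^n|v_y|^4\,dV_g\Big|\le Ck^{8-n}\varrho^{-7(n-1)/4}\epsilon.
\]
The $L^2(M_\mu)$ norm of the right side is at most $Ck^{8-n}\mu^{(7n-9)/4}\epsilon$. So \eqref{est2} follows from Lemma \ref{approx} with $\tau=k$.

If $E\le2C_1k$, then \eqref{est3} follows from \eqref{est2} with $\mu=k$. If $E\ge2C_1k$, it follows from Theorem \ref{thm1}. \qed

\subsection{Proof of Theorem \ref{thm3}}
Subtracting the harmonic extension of $f$ and using the spectral theorem, we see that the solution with boundary value $f$ satisfies
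\begin{equation}\label{poisson}
\|v\|_M\le C\big(1+k^2/\dist(k^2,\operatorname{Spec})\big)\|f\|_{L^2(\partial M)}.
\end{equation}
By \eqref{green} and duality, it therefore suffices to bound $\int cv_1v_2v_3v_4\,dV_g$ for solutions with $\|v_j\|_M\le1$. The loss is a factor $e^{Ck}$ in part (i), and a power of $k$ in part (ii).

\noindent\textbf{Part (i).} We count dimensions, as in \cite{Ma,KRS}. The function $e^{kt}v_j(x)$ is harmonic for $g\oplus dt^2$. By analytic interior estimates, on a fixed small coordinate cube each $v_j$ is within $Ce^k2^{-l}$ of its Taylor polynomial of degree $l$, for every $l$. So $v_1v_2v_3v_4$ is within $e^{Ck}2^{-l}$ of a polynomial of degree at most $4l$.

Divide the cube into $(4l+2)^n$ equal cubes, and put a rescaled copy of a fixed bump function in each. The span of these bumps has dimension greater than that of the polynomials of degree at most $4l$. So it contains a function $c$, with $\|c\|_{H^s}=1$, that is orthogonal to all these polynomials. On the span we have $\|c\|_{H^s}\le Cl^s\|c\|_{L^2}$. Thus $\|c\|_{L^2}\ge l^{-s}/C$ and $\epsilon\le e^{Ck}2^{-l}$. Take $l=\lceil C'\tau\rceil$ with $C'$ large.

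\noindent\textbf{Part (ii).} Let the removed ball have center $p_*=(0,0,0,1)$ and small radius $r_*$. Put $\lambda=\sqrt{k^2+1}$. By Weyl's law there are arbitrarily large $k$ with $|\sin\pi\lambda|\ge1/2$ and $\dist(k^2,\operatorname{Spec})\ge k^{-3}$. For such $k$, the Green function of $L$ on $\mathbb S^3$ is
\[
\mathcal G(x,p)=-\frac{\sin\big(\lambda(\pi/2+\vartheta_p(x))\big)}{4\pi\sin(\pi\lambda)\cos\vartheta_p(x)},\qquad\vartheta_p(x)=\arcsin(x\cdot p).
\]
Cut off $v_j$ near $\partial M$ and use \eqref{int}. Outside $B(p_*,2r_*)$ we get $v_j=\int\mathcal G(\cdot,p)F_j(p)\,dV_g(p)$, where $F_j$ is supported in $B(p_*,2r_*)$ and $\|F_j\|_{L^1}\le Ck^C$. So it suffices to find $c_k$, supported away from this ball, with
\begin{equation}\label{GG}
\int c_k\prod_{j=1}^4\mathcal G(\cdot,p_j)\,dV_g=O(e^{-\gamma k})\quad\text{uniformly for }p_j\in B(p_*,2r_*).
\end{equation}

Write $x=(x'\cos t,\sin t)$ with $x'\in\mathbb S^2$. Let $b\in C_c^\infty((-1/4,1/4))$ be even and nonzero. Let $\chi\in C_c^\infty((-1,1))$ be even and equal to $1$ on $[-1/2,1/2]$. Set
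\[
c_k=x_1'\,\chi(t)b_k(t),\qquad b_k(t)=\sqrt{k/\pi}\int b(t')e^{-k(t-t')^2}\,dt'.
\]
These functions are odd under $x\mapsto-x$, and they converge in $C^\infty$ to a nonzero function. For real $t$ and $\eta$ we have $|b_k(t+i\eta)|\le Ce^{k\eta^2}$. If $|t|\ge1/2$, we also have $|b_k(t+i\eta)|\le C\sqrt k\,e^{k\eta^2-k/16}$.

Expanding the sines writes the product in \eqref{GG} as a bounded constant times
\[
\sum_{\varsigma\in\{\pm1\}^4}\varsigma_1\varsigma_2\varsigma_3\varsigma_4\,e^{i\lambda\frac\pi2\sum\varsigma_j}\,\frac{e^{i\lambda\Theta_\varsigma}}{\prod_j\cos\vartheta_{p_j}},\qquad\Theta_\varsigma=\sum_j\varsigma_j\vartheta_{p_j}.
\]
Each $\vartheta_p$ is odd under $x\mapsto-x$. Pairing $\varsigma$ with $-\varsigma$ shows that the terms with $\sum\varsigma_j=0$ add up to an even function. They contribute nothing to \eqref{GG}.

Now suppose that $\sum\varsigma_j\ge2$; the case $\sum\varsigma_j\le-2$ is symmetric. For small $r_*$, the functions $\vartheta_{p_j}$ are holomorphic in $t$ on a fixed complex neighborhood of $[-1,1]$, and $|\partial_t\vartheta_{p_j}-1|\le1/4$ there. Hence $\operatorname{Im}\Theta_\varsigma(t+i\eta)\ge\eta$ for small $\eta\ge0$. The region $|t|\ge1/2$ contributes $O(\sqrt k\,e^{-k/16})$. On $[-1/2,1/2]$, shift the contour to $\operatorname{Im}t=\eta$ for a small fixed $\eta\in(0,1/8)$. The horizontal part contributes $O(e^{-k\eta+k\eta^2})$, and the vertical parts contribute $O(\sqrt k\,e^{k\eta^2-k/16})$. This proves \eqref{GG}. Part (ii) follows after decreasing $\gamma$. \qed

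\end{document}
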